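\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{mathrsfs}
\usepackage{cite}
\usepackage{enumitem}

\newcommand{\rad}{\mathop{\mathrm{rad}}\nolimits}
\newcommand{\rk}{\mathop{\mathrm{rank}}\nolimits}
\newcommand{\Hom}{\mathop{\mathrm{Hom}}\nolimits}
\newcommand{\End}{\mathop{\mathrm{End}}\nolimits}
\newcommand{\Ext}{\mathop{\mathrm{Ext}}\nolimits}
\newcommand{\J}{\mathrel{\mathscr J}}
\newcommand{\R}{\mathrel{\mathscr R}}
\newcommand{\eL}{\mathrel{\mathscr L}}
\newcommand{\pv}[1]{\mathbf{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\fK}{\mathfrak K}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\numberwithin{equation}{section}

\title[Integral quiver presentations]{Integral quiver presentations for finite semigroup algebras}
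\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{finite semigroup, quiver, bound quiver, Morita equivalence, pseudovariety}
\subjclass[2020]{20M25, 20M30, 20M07, 16G20}

\begin{document}

\begin{abstract}
Steinberg proved that the integral semigroup ring of a band, or of an $\mathscr R$-trivial semigroup, has a bound quiver presentation whenever it is unital. We characterize the finite semigroups with such a presentation, both up to isomorphism and up to Morita equivalence. It is not enough that the algebra be split basic over every field: a monoid of order seven has this property, yet its quiver changes in characteristic two. On the other hand, a unital ring of an aperiodic semigroup has a presentation up to Morita equivalence, with an explicit quiver, if the idempotents of each local monoid generate an $\mathscr R$-trivial monoid, an $\mathscr L$-trivial monoid or a band. Nontrivial subgroups can be allowed after enlarging the ground ring. These three classes are exactly the maximal pseudovarieties of monoids on which the quiver is the same in all good characteristics.
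\end{abstract}
\maketitle

\section{Introduction}

The work of Bidigare, Hanlon and Rockmore~\cite{BHR} and of Brown~\cite{Brown} on random walks drew attention to finite semigroups whose irreducible representations are one-dimensional. Over a field, the algebra of such a monoid is a path algebra modulo an admissible ideal. The quiver was computed by Saliola for left regular bands~\cite{Saliola} and by Denton, Hivert, Schilling and Thi\'ery for $\mathscr J$-trivial monoids~\cite{DHST}. Margolis and Steinberg then treated, in good characteristic, the class $\pv{DO}$ of rectangular monoids~\cite{DO} and the class $\pv{ER}$ of monoids whose idempotents generate an $\mathscr R$-trivial monoid~\cite{ER}.

In many of these computations the answer does not involve the field, and Steinberg asked whether the presentations come from presentations over $\ZZ$. He showed that they do for bands~\cite{bandquiver} and for $\mathscr R$-trivial semigroups~\cite{Rtriv}, assuming, as one must, that $\ZZ S$ is unital. Both classes lie in $\pv{DA}$, the class of semigroups whose regular $\mathscr J$-classes are rectangular bands. A monoid belongs to $\pv{DA}$ exactly when its algebra is split basic over every field~\cite{AMSV}, so one might expect the theorem to hold throughout $\pv{DA}$.

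In this paper we determine how far it does hold. Let $S$ be any finite semigroup with $\ZZ S$ unital. To each pair $X,Y$ of regular $\mathscr J$-classes we attach a finitely generated abelian group $C_{X,Y}$. We prove that $\ZZ S$ is Morita equivalent to a bound quiver algebra over $\ZZ$ if and only if $S$ is aperiodic, its sandwich matrices have torsion-free cokernels, and all the $C_{X,Y}$ are torsion-free (Theorem~\ref{t:criterion}). This happens precisely when the quiver and the dimensions of the simple modules are independent of the field; independence of the quiver alone is not enough (Proposition~\ref{p:nineteen}). The equivalence can be replaced by an isomorphism exactly when $S\in\pv{DA}$. Every finite abelian group occurs as $C_{X,Y}$ for a monoid in $\pv{DA}$, so the expected extension to $\pv{DA}$ is false (Theorem~\ref{t:torsion}). The smallest counterexamples have seven elements.

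Our main positive result, Theorem~\ref{t:main}, applies whenever the idempotents of each local monoid $gSg$ generate an $\mathscr R$-trivial monoid, an $\mathscr L$-trivial monoid or a band. Thus the hypotheses of~\cite{bandquiver,Rtriv} need only be imposed locally, and only on the idempotent-generated part. For aperiodic $S$ we get a presentation over $\ZZ$, up to Morita equivalence, with an explicit quiver. In general we get one over $\ov\ZZ[1/n]$, where $\ov\ZZ$ is the ring of algebraic integers and $n$ is the product of the orders of the maximal subgroups. No pseudovariety beyond these has the same property (Theorem~\ref{t:pseudo}). In particular, there are exactly three maximal pseudovarieties of monoids $M$ with $\ZZ M\cong\ZZ Q/I$: the $\mathscr R$-trivial monoids, the $\mathscr L$-trivial monoids, and the monoids in $\pv{DA}$ whose idempotents are closed under multiplication. As in~\cite{Rtriv}, the ideal $I$ is obtained as a kernel, and we do not give a minimal set of relations.

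From~\cite{bandquiver,Rtriv} we take the strategy of finding a nilpotent ideal $\fJ$ with $\fJ/\fJ^2$ free abelian. In place of derivations, we use a version of the classical formula $\mathrm{Tor}_1^A(A/\Omega',A/\Omega)=(\Omega'\cap\Omega)/\Omega'\Omega$, which yields generators and relations directly. For the semigroups of interest, most relations kill a generator or identify two generators. They define an equivalence relation extending those of~\cite{DO}, \cite[Theorem~5.10]{ER} and~\cite{Rtriv} for $\mathscr R$-trivial monoids and for $\pv{ER}$. The remaining relations have four terms, and they are the only source of torsion.

The paper is organized as follows. Section~2 contains the semigroup theory that we need. In Section~3 we construct $\fJ$ and compute $\fJ/\fJ^2$. Section~4 deals with bound quivers over commutative rings. Section~5 proves the general criterion and constructs the quiver presentation. Section~6 gives the counterexamples and the classification of pseudovarieties.

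\section{Finite semigroups}

All semigroups are finite. We refer to~\cite{CP} and~\cite[Appendix~A]{qtheor} for Green's relations and their standard properties. The set of idempotents of $S$ is $E(S)$, and the \emph{local monoids} of $S$ are the $gSg$ with $g\in E(S)$. An element $s$ is \emph{regular} if $s\in sSs$, and $S$ is \emph{aperiodic} if its subgroups are trivial.

Let $\Lambda(S)$ be the poset of regular $\mathscr J$-classes, that is, those containing an idempotent. For each $X\in\Lambda(S)$ fix an idempotent $f_X\in X$. Let $R_X$ and $L_X$ be its $\mathscr R$-class and $\mathscr L$-class, and let $G_X=R_X\cap L_X$ be the group of units of $f_XSf_X$. Recall that $f_XSf_X\cap X=G_X$, that $J^2\cap J=\emptyset$ for a nonregular $\mathscr J$-class $J$, and that $S^{|S|}\subseteq SE(S)S$.

For $s\in f_XSf_X$ put $\pi_X(s)=s$ if $s\in G_X$, and $\pi_X(s)=0$ otherwise. This map is multiplicative. If $v\in f_XS$ and $u\in Sf_X$, then $\pi_X(vu)=0$ unless $v\in R_X$ and $u\in L_X$. Put
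\[P_X=\bigl(\pi_X(rl)\bigr)_{r\in R_X,\ l\in L_X}.\]
When $G_X$ is trivial, $P_X$ is the usual sandwich matrix of $X$, with entries $0$ and $1$.

If $r\in f_XS$ and $l\in Sf_X$ satisfy $rl=f_X$, we call $r$ a \emph{left inverse} of $l$, and $l$ a \emph{right inverse} of $r$. The elements of $Sf_X$ with a left inverse are those of $L_X$. For $l,l'\in L_X$, write $l\approx l'$ if they have the same left inverses. Since $vl=\gamma\in G_X$ if and only if $\gamma^{-1}v$ is a left inverse of $l$, we have
\begin{equation}\label{eq:approx}
l\approx l'\iff \pi_X(vl)=\pi_X(vl')\ \text{for all}\ v\in f_XS.
\end{equation}
The relation $\approx$ on $R_X$ is defined dually.

A \emph{pseudovariety} of semigroups (or monoids) is a class closed under finite products, subsemigroups (or submonoids) and homomorphic images. We write $\pv{ER}$ for the pseudovariety of monoids in which no two distinct idempotents are $\mathscr R$-equivalent. Equivalently, the idempotents generate an $\mathscr R$-trivial monoid~\cite{qtheor}. Its dual is $\pv{EL}$, and $\pv{EB}$ consists of the monoids in which products of idempotents are idempotent.

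We shall use two self-dual conditions on a monoid.
\begin{enumerate}[label=(C\arabic*)]
\item If $e,f,h$ are idempotents with $e\eL f\R h$, then $eh$ is idempotent.
\item If $e\R e'$ and $h\eL h'$ are idempotents with $e\neq e'$ and $h\neq h'$, then $eh$ is regular.
\end{enumerate}
A semigroup satisfies a condition \emph{locally} if all of its local monoids satisfy it.

\begin{Prop}\label{p:classes}
Every monoid in $\pv{ER}\cup\pv{EL}\cup\pv{EB}$ satisfies \textup{(C1)} and \textup{(C2)}. Every semigroup in $\pv{DA}$ satisfies \textup{(C1)} locally.
\end{Prop}
\begin{proof}
In $\pv{ER}$, the hypothesis of (C1) gives $f=h$, so that $eh=e$, and (C2) is vacuous. The case of $\pv{EL}$ is dual, and that of $\pv{EB}$ is clear. In $\pv{DA}$, the idempotents $e,h$ of (C1) lie in one $\mathscr J$-class, which is a band.
\end{proof}

\begin{Lemma}\label{l:inverse}
Let $g\in E(S)$ and suppose that $gSg$ satisfies \textup{(C1)}. If $l,l'\in L_X\cap gS$ have a common left inverse, then $l\approx l'$. The dual statement holds for $R_X\cap Sg$.
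\end{Lemma}
\begin{proof}
Let $r$ be a common left inverse and let $r'$ be any left inverse of $l$. By symmetry, it is enough to prove that $r'l'=f_X$. Replacing $r,r'$ by $rg,r'g$, we may assume that $r,r'\in Sg$. Then $l'r\eL lr\R lr'$ are idempotents of $gSg$, and so $(l'r)(lr')=l'r'$ is idempotent. Therefore $r'l'=r(l'r')^2l=r(l'r')l=f_X$.
\end{proof}

\section{Semigroup algebras}

In Sections~3--5, $S$ is a semigroup for which $A=\ZZ S$ is unital. Since $1=1^{|S|}$ lies in the span of $SE(S)S$, we have
\begin{equation}\label{eq:AEA}
A=\sum_{g\in E(S)}AgA.
\end{equation}
Extend $\pi_X$ to a ring homomorphism $f_XAf_X\to\ZZ G_X$ and define ideals
\[\fK_X=\{a\in A\mid \pi_X(vau)=0\ \text{for all}\ v\in f_XS,\ u\in Sf_X\},\qquad \fJ=\bigcap_{X\in\Lambda(S)}\fK_X.\]
The groups $A/\fK_X$ and $A/\fJ$ are torsion-free. Note that $f_Y\in\fK_X$ unless $Y\geq X$. Put
\[\Omega_X=Af_X\cap\fK_X,\qquad \Omega'_X=f_XA\cap\fK_X.\]
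These are a left ideal and a right ideal, respectively. As $\pi_X$ is multiplicative,
\begin{equation}\label{eq:Omega}
\Omega_X=\{u\in Af_X\mid \pi_X(vu)=0\ \text{for all}\ v\in f_XS\},
\end{equation}
and dually for $\Omega'_X$. In particular, $\fK_X\cap f_XAf_X=\ker\pi_X$.

The first result is an integral form of the classical description of the radical; compare~\cite{AMSV,repbook}.

\begin{Thm}\label{t:nil}
The ideal $\fJ$ is nilpotent.
\end{Thm}
\begin{proof}
Choose ideals $\emptyset=S_0\subset\cdots\subset S_m=S$ such that each $S_i\setminus S_{i-1}$ is a $\mathscr J$-class, and put $\fJ_i=\fJ\cap\ZZ S_i$. It suffices to show that $\fJ_i^3\subseteq\ZZ S_{i-1}$. If $S_i\setminus S_{i-1}$ is not regular, then already $S_i^2\subseteq S_{i-1}$. If it is a regular class $X$, then $\fJ_i\subseteq Af_XA+\ZZ S_{i-1}$, and so $\fJ_i^3\subseteq Af_X\fJ f_XA+\ZZ S_{i-1}$. Finally, $f_X\fJ f_X\subseteq\ker\pi_X\subseteq\ZZ S_{i-1}$.
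\end{proof}

Call $S$ \emph{unimodular} if $A=\fK_X+Af_XA$ for every $X\in\Lambda(S)$.

\begin{Prop}\label{p:unimodular}
The semigroup $S$ is unimodular in each of the following cases.
\begin{enumerate}
\item $S$ is aperiodic and each $P_X$ has torsion-free cokernel over $\ZZ$.
\item $S$ satisfies \textup{(C1)} locally.
\end{enumerate}
\end{Prop}
\begin{proof}
In case (1), the Smith normal form of $P_X$ has entries $0$ and $1$. Hence there is an integer matrix $W=(w_{lr})$ with $P_XWP_X=P_X$. Put $w=\sum w_{lr}lr\in Af_XA$. For $v\in R_X$ and $u\in L_X$, the number $\pi_X(v(1-w)u)$ is an entry of $P_X-P_XWP_X$. For all other $v\in f_XS$ and $u\in Sf_X$ it is clearly zero. Thus $1-w\in\fK_X$.

In case (2), it suffices by \eqref{eq:AEA} to show that $g\in\fK_X+Af_XA$ for each $g\in E(S)$. Let $l_1,\ldots,l_t$ represent the orbits of $G_X$, acting on the right, on $(L_X\cap gS)/{\approx}$. Choose a left inverse $r_i\in Sg$ of $l_i$. If $r_il_j=\gamma\in G_X$, then $l_j\gamma^{-1}\approx l_i$ by Lemma~\ref{l:inverse}, and so $i=j$. Hence $\pi_X(r_il_j)=0$ for $i\neq j$. We claim that
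\[\pi_X(vu)=\sum_{i=1}^t\pi_X(vl_i)\pi_X(r_iu)\qquad(v\in f_XS,\ u\in gSf_X).\]
Both sides vanish if $u\notin L_X$. Otherwise $u\approx l_j\gamma$ for some $j$ and $\gamma\in G_X$, and both sides equal $\pi_X(vl_j)\gamma$ by \eqref{eq:approx}. The claim says that $g-\sum l_ir_i\in\fK_X$.
\end{proof}

\begin{Prop}\label{p:quotient}
Let $S$ be unimodular. Then $\ov A=A/\fJ$ is isomorphic to $\prod_XA/\fK_X$. Let $\ov e_X\in\ov A$ be the image of $f_X$ in the factor $A/\fK_X$, and let $\ov e=\sum_X\ov e_X$. Then $\ov A\ov e\ov A=\ov A$ and $\ov e_X\ov A\ov e_X\cong\ZZ G_X$. If $S\in\pv{DA}$, then $\ov e=1$.
\end{Prop}
\begin{proof}
If $X\ngeq Y$, then $f_X\in\fK_Y$, and so $A=\fK_X+\fK_Y$. The Chinese remainder theorem gives the first assertion. By unimodularity $\ov e_X$ generates $A/\fK_X$ as an ideal, and $\ov e_X\ov A\ov e_X\cong f_XAf_X/\ker\pi_X\cong\ZZ G_X$. If $S\in\pv{DA}$, then $vu=f_X=vf_Xu$ for all $v\in R_X$ and $u\in L_X$, whence $1-f_X\in\fK_X$.
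\end{proof}

For $X,Y\in\Lambda(S)$ define $\ZZ G_Y$-$\ZZ G_X$-bimodules
\[C_{X,Y}=f_YAf_X/\Omega'_Y\Omega_X,\qquad N_{X,Y}=(\Omega'_Y\cap\Omega_X)/\Omega'_Y\Omega_X.\]
They can be computed from the multiplication table of $S$ by linear algebra over $\ZZ$. The quotient
\begin{equation}\label{eq:CmodN}
C_{X,Y}/N_{X,Y}=f_YAf_X/(f_YAf_X\cap\fK_X\cap\fK_Y)
\end{equation}
is torsion-free, so $C_{X,Y}$ and $N_{X,Y}$ have the same torsion subgroup.

\begin{Thm}\label{t:arrows}
If $S$ is unimodular, then $\ov e_Y(\fJ/\fJ^2)\ov e_X\cong N_{X,Y}$ as $\ZZ G_Y$-$\ZZ G_X$-bimodules.
\end{Thm}
\begin{proof}
Since $\fJ$ is nilpotent, $\ov e_X$ lifts to an idempotent $e_X\in f_XAf_X$; see~\cite[\S21]{Lam}. Put $e'_X=f_X-e_X$. Then $e'_X\in\fK_X$, and $e_X\in\fK_Z$ for $Z\neq X$. Consequently, an element $u\in Af_X$ lies in $\fK_X$ if and only if $ue_X\in\fJ$. This and its dual give
\[\Omega_X=\fJ e_X\oplus Ae'_X,\qquad \Omega'_Y=e_Y\fJ\oplus e'_YA.\]
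Put $H=e_Y\fJ e'_X\oplus e'_Y\fJ e_X\oplus e'_YAe'_X$. Comparing Peirce components in $f_YAf_X$, we find that
\[\Omega'_Y\cap\Omega_X=e_Y\fJ e_X\oplus H,\qquad \Omega'_Y\Omega_X=e_Y\fJ^2e_X\oplus H.\]
So $a\mapsto e_Yae_X$ induces an isomorphism of groups $N_{X,Y}\to\ov e_Y(\fJ/\fJ^2)\ov e_X$. If $a\in\Omega'_Y$ and $\gamma\in G_X$, then $e_Ya$ and $\gamma e_X-e_X\gamma$ lie in $\fJ$, whence $e_Ya\gamma e_X-e_Yae_X\gamma\in\fJ^2$. Thus the isomorphism commutes with the action of $G_X$, and dually with that of $G_Y$.
\end{proof}

\section{Quivers, path algebras and admissible ideals}

We follow the conventions of~\cite{bandquiver,Rtriv}. Quivers are finite, and paths are composed from right to left. Let $k$ be a commutative ring and let $J$ be the ideal of $kQ$ generated by the arrows. An ideal $I$ is \emph{admissible} if $J^m\subseteq I\subseteq J^2$ for some $m\geq2$ and $kQ/I$ is projective over $k$. We then call $kQ/I$ a \emph{bound quiver algebra} over $k$.

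Morita equivalences of $k$-algebras are understood to be $k$-linear. Bound quiver presentations and Morita equivalences are both preserved by a change of ground ring $k\to k'$. When $k$ is a field, the quiver $Q$ is determined by the Morita class of $kQ/I$. Its vertices are the simple left modules, and there are $\dim\Ext^1(V,V')$ arrows from $V$ to $V'$; see~\cite{assem}.

The next lemma is a Morita version of Gabriel's theorem, in the form given in~\cite{bandquiver}.

\begin{Lemma}\label{l:gabriel}
Let $B$ be a unital $k$-algebra that is projective over $k$, and let $\mathfrak N$ be a nilpotent ideal. Suppose that $\epsilon_1,\ldots,\epsilon_t$ are orthogonal idempotents of $B/\mathfrak N$, with sum $\epsilon$, such that:
\begin{enumerate}
\item $\epsilon$ generates $B/\mathfrak N$ as an ideal;
\item the $\epsilon_i$ form a $k$-basis of $\epsilon(B/\mathfrak N)\epsilon$;
\item $\epsilon_j(\mathfrak N/\mathfrak N^2)\epsilon_i$ is free over $k$ of finite rank $m_{ij}$.
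\end{enumerate}
Then $B$ is Morita equivalent to a bound quiver algebra $kQ/I$, where $Q$ has vertices $1,\ldots,t$ and $m_{ij}$ arrows from $i$ to $j$. If $\epsilon=1$, then $B\cong kQ/I$.
\end{Lemma}
\begin{proof}
Lift the $\epsilon_i$ to orthogonal idempotents $e_i$, with sum $e$. By (1), the ideal $BeB$ contains a unit. So $BeB=B$, and $B$ is Morita equivalent to $eBe$. Moreover, $e\mathfrak N^2e=e\mathfrak NBeB\mathfrak Ne=(e\mathfrak Ne)^2$. Define $\varphi\colon kQ\to eBe$ by sending the vertex $i$ to $e_i$, and the arrows from $i$ to $j$ to elements of $e_j\mathfrak Ne_i$ lifting a basis as in (3). Then $\varphi$ induces an isomorphism $kQ/J^2\to eBe/(e\mathfrak Ne)^2$. Hence it maps $J^m$ onto $(e\mathfrak Ne)^m$ modulo $(e\mathfrak Ne)^{m+1}$ for every $m$. By nilpotency, $\varphi$ is onto, and $I=\ker\varphi$ lies between $J^2$ and some higher power of $J$. Also, $eBe$ is a $k$-module summand of $B$, so it is projective. If $\epsilon=1$, then $1-e$ is a nilpotent idempotent, and $e=1$.
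\end{proof}

Recall that finitely generated torsion-free modules over a B\'ezout domain are free. Call a B\'ezout domain $k$ a \emph{splitting ring} for $S$ if each $kG_X$ is a product of matrix algebras over $k$. We index the factors by symbols $\chi$, and let $\epsilon_\chi\in kG_X$ be a diagonal matrix unit of the factor $\chi$.

If $S$ is aperiodic, then $\ZZ$ and all fields are splitting rings. In general, put $n(S)=\prod_X|G_X|$, and call a field \emph{good} if it is algebraically closed and its characteristic does not divide $n(S)$. Good fields are splitting rings. So is $k=\ov\ZZ[1/n(S)]$. Indeed, it is a B\'ezout domain~\cite[Theorem~102]{Kaplansky}, and so each irreducible representation of $G_X$ over $\ov{\mathbb Q}$ can be realized over $k$. The Fourier inversion formula, whose only denominator is $|G_X|$, then identifies $kG_X$ with a product of matrix algebras. This ring admits a homomorphism to every good field.

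\begin{Cor}\label{c:presentation}
Let $S$ be unimodular and let $k$ be a splitting ring such that each $k\otimes N_{X,Y}$ is torsion-free over $k$. Then $kS$ is Morita equivalent to a bound quiver algebra $kQ/I$. The vertices of $Q$ are the pairs $(X,\chi)$ with $\chi$ a factor of $kG_X$, and there are
\[\rk_k\epsilon_\psi(k\otimes N_{X,Y})\epsilon_\chi\]
arrows from $(X,\chi)$ to $(Y,\psi)$. If $S\in\pv{DA}$, then $kS\cong kQ/I$.
\end{Cor}
\begin{proof}
As $\ov A$ is free abelian, $\mathfrak N=k\otimes\fJ$ is a nilpotent ideal of $kS$ with quotient $k\otimes\ov A$, and $\mathfrak N/\mathfrak N^2\cong k\otimes(\fJ/\fJ^2)$. Apply Lemma~\ref{l:gabriel} to the idempotents $\epsilon_\chi\in kG_X\cong\ov e_X(k\otimes\ov A)\ov e_X$. Its hypotheses hold by Proposition~\ref{p:quotient} and Theorem~\ref{t:arrows}.
\end{proof}

The torsion hypothesis is automatic over a field. We also need the following part of the theory of Clifford, Munn and Ponizovski\u\i; see~\cite[Chapter~5]{CP} and~\cite[Chapter~5]{repbook}.

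\begin{Thm}\label{t:CMP}
Let $F$ be a field. The simple $FS$-modules correspond bijectively to the pairs $(X,W)$ with $X\in\Lambda(S)$ and $W$ a simple $FG_X$-module. The module $V$ attached to $(X,W)$ satisfies $f_XV\cong W$. If $W$ is afforded by a homomorphism $\chi\colon G_X\to F^\times$, then $\dim V=\rk\chi(P_X)$.
\end{Thm}

\section{The integral quiver presentation}

\subsection{The general criterion}

\begin{Thm}\label{t:criterion}
Let $S$ be a finite semigroup with $\ZZ S$ unital. The following are equivalent.
\begin{enumerate}
\item $\ZZ S$ is Morita equivalent to a bound quiver algebra over $\ZZ$.
\item The quiver of $FS$, with each vertex labeled by the dimension of its simple module, is the same for all algebraically closed fields $F$.
\item $S$ is aperiodic, each $P_X$ has torsion-free cokernel, and each $C_{X,Y}$ is torsion-free.
\end{enumerate}
Moreover, $\ZZ S$ is isomorphic to a bound quiver algebra over $\ZZ$ if and only if $S\in\pv{DA}$ and each $C_{X,Y}$ is torsion-free.
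\end{Thm}
\begin{proof}
Assume (1), and write $\ZZ S\cong\End_\Gamma(P)^{\mathrm{op}}$ with $P$ a progenerator for $\Gamma=\ZZ Q/I$. Extending scalars shows that $FS$ has quiver $Q$. Its simple module at a vertex $i$ is $\Hom_\Gamma(P,F_i)$, where $F_i$ is the one-dimensional module at $i$. The dimension is the rank of the $i$th component of the projective $\ZZ^{Q_0}$-module $P/JP$, and this does not depend on $F$. Thus (2) holds.

Assume (2). Over an algebraically closed field of characteristic $p$, the number of simple modules of a finite group is the number of its $p$-regular conjugacy classes. This is smaller than the number of conjugacy classes if $p$ divides the order. Counting vertices with Theorem~\ref{t:CMP}, we see that $S$ is aperiodic. The sum of the labels is then $\sum_X\rk_FP_X$. Reduction modulo $p$ cannot increase a rank, so each $P_X$ has the same rank over every field. That is, its cokernel is torsion-free. Now $S$ is unimodular by Proposition~\ref{p:unimodular}, and by Corollary~\ref{c:presentation} the quiver of $FS$ has $\sum_{X,Y}\dim F\otimes N_{X,Y}$ arrows. This number is independent of $F$ only if all the $N_{X,Y}$, and hence all the $C_{X,Y}$, are torsion-free. This proves (3).

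Proposition~\ref{p:unimodular} and Corollary~\ref{c:presentation} show that (3) implies (1). Together with Proposition~\ref{p:classes}, they also give the sufficiency in the last statement. Conversely, if $\ZZ S\cong\ZZ Q/I$, then (3) holds and all simple $\mathbb CS$-modules are one-dimensional. So $P_X$ has rank one. Since it has no zero row or column, all of its entries are $1$, and $X$ is a rectangular band by the Rees theorem.
\end{proof}

\subsection{Integral bases}

In this subsection $S$ satisfies (C1) locally. We give a combinatorial presentation of $C_{X,Y}$.

\begin{Lemma}\label{l:span}
For $g\in E(S)$, the group $g\Omega_X$ is spanned by the elements of $gSf_X\setminus L_X$ and the differences $l-l'$ with $l\approx l'$ in $L_X\cap gS$. The dual statement holds for $\Omega'_Xg$.
\end{Lemma}
\begin{proof}
These elements lie in $g\Omega_X$ by \eqref{eq:approx} and \eqref{eq:Omega}. Modulo their span, any element of $g\Omega_X$ has the form $u=\sum c_il_i$, with the $l_i\in L_X\cap gS$ pairwise inequivalent. Let $r$ be a left inverse of $l_i$. By Lemma~\ref{l:inverse}, $rl_j\neq f_X$ for $j\neq i$. So $c_i$ is the coefficient of $f_X$ in $\pi_X(ru)=0$.
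\end{proof}

Let $\ast$ be a new symbol. Let $\sim_{X,Y}$ be the least equivalence relation on $f_YSf_X\cup\{\ast\}$ such that, for all $g\in E(S)$, $a,a'\in f_YSg$ and $b,b'\in gSf_X$:
\begin{enumerate}[label=(R\arabic*)]
\item $ab\sim_{X,Y}\ast$ if $a\notin R_Y$ and $b\notin L_X$;
\item $ab\sim_{X,Y}ab'$ if $b\approx b'$ in $L_X$, and either $a\notin R_Y$ or $ab\in R_Y$;
\item $ab\sim_{X,Y}a'b$ if $a\approx a'$ in $R_Y$, and either $b\notin L_X$ or $ab\in L_X$.
\end{enumerate}
Let $Z_{X,Y}$ be the set of classes other than that of $\ast$. For $s\in f_YSf_X$, write $[s]\in\ZZ Z_{X,Y}$ for the class of $s$, with $[s]=0$ if $s\sim_{X,Y}\ast$. Also put
\[D_{X,Y}=\begin{cases}(L_X\cap f_YS)/{\approx},&\text{if}\ X\leq Y,\\ (R_Y\cap Sf_X)/{\approx},&\text{if}\ X>Y,\\ \emptyset,&\text{if $X$ and $Y$ are incomparable.}\end{cases}\]
On both $Z_{X,Y}$ and $D_{X,Y}$, the group $G_Y$ acts on the left and $G_X$ acts on the right.

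\begin{Thm}\label{t:fourterm}
Suppose that $S$ satisfies \textup{(C1)} locally. Then $C_{X,Y}$ is the quotient of $\ZZ Z_{X,Y}$ by the span of the elements
\begin{equation}\label{eq:four}
[rl]-[rl']-[r'l]+[r'l'],
\end{equation}
where $r\approx r'$ in $R_Y\cap Sg$ and $l\approx l'$ in $L_X\cap gS$ for some $g\in E(S)$. Moreover, $C_{X,Y}/N_{X,Y}\cong\ZZ D_{X,Y}$ as bimodules.
\end{Thm}
\begin{proof}
By \eqref{eq:AEA} we have $\Omega'_Y\Omega_X=\sum_g(\Omega'_Yg)(g\Omega_X)$. So by Lemma~\ref{l:span} this group is spanned by the elements
\[ab,\qquad a(l-l'),\qquad (r-r')b,\qquad (r-r')(l-l'),\]
where $g,r,r',l,l'$ are as in the statement, $a\in f_YSg\setminus R_Y$ and $b\in gSf_X\setminus L_X$. The map $s\mapsto[s]$ kills the first three types and sends the fourth to \eqref{eq:four}. It remains to show that its kernel lies in $\Omega'_Y\Omega_X$. By duality, the only case to check is that of $ab-ab'$ in (R2) when $ab\in R_Y$.

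Let $\mu$ be a right inverse of $ab$, and let $\rho\in Sg$ be a left inverse of $b$, and hence of $b'$. The elements $a$ and $ab\rho$ of $f_YSg$ have the common right inverse $b\mu$. Therefore $a\approx ab\rho$ by Lemma~\ref{l:inverse}, and
\[ab-ab'=(a-ab\rho)(b-b')\in\Omega'_Y\Omega_X.\]

For the last statement we use \eqref{eq:CmodN}, recalling that $f_Y\in\fK_X$ unless $Y\geq X$. The quotient is zero if $X$ and $Y$ are incomparable. If $X\leq Y$, it is $f_YAf_X/f_Y\Omega_X$, which is $\ZZ D_{X,Y}$ by Lemma~\ref{l:span}. The case $X>Y$ is dual.
\end{proof}

With Corollary~\ref{c:presentation}, this computes the quiver of $FS$ over every good field $F$ for all semigroups under consideration. Condition (C2) makes the relations \eqref{eq:four} redundant.

\begin{Thm}\label{t:free}
If $S$ satisfies \textup{(C1)} and \textup{(C2)} locally, then $C_{X,Y}\cong\ZZ Z_{X,Y}$ as bimodules.
\end{Thm}
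\begin{proof}
We show that \eqref{eq:four} is zero. This is clear if $r=r'$ or $l=l'$, so assume that $r\neq r'$ and $l\neq l'$.

Suppose first that one of the four products lies in $R_Y$. By symmetry we may take it to be $rl$. If $\mu$ is a right inverse of $rl$, then $l\mu$ is a right inverse of $r$, and hence of $r'$. So $r'l\in R_Y$ as well. Now (R2) gives $[rl]=[rl']$ and $[r'l]=[r'l']$, as required. The case where one of the products lies in $L_X$ is dual.

Suppose now that none of the products lies in $R_Y\cup L_X$. Choose a common right inverse $\lambda\in gS$ of $r,r'$ and a common left inverse $\rho\in Sg$ of $l,l'$. Then $\lambda r\R\lambda r'$ are distinct idempotents of $gSg$, and so are $l\rho\eL l'\rho$. By (C2), there is $z$ with $\lambda rl\rho=(\lambda rl\rho)z(\lambda rl\rho)$. Multiplying by $r$ on the left and by $l$ on the right gives
\[rl=(rl\rho z\lambda)(rl).\]
The first factor lies in $f_YSf_Y$, and not in $R_Y$ because $rl\notin R_Y$. The second lies in $f_YSf_X\setminus L_X$. Hence $[rl]=0$ by (R1), applied with the idempotent $f_Y$. By symmetry, the other three terms vanish too.
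\end{proof}

\subsection{The quiver presentation}

We can now prove the main positive result.

\begin{Thm}\label{t:main}
Let $S$ be a finite semigroup with $\ZZ S$ unital. Suppose that each local monoid of $S$ belongs to $\pv{ER}\cup\pv{EL}\cup\pv{EB}$ or, more generally, satisfies \textup{(C1)} and \textup{(C2)}.
\begin{enumerate}
\item For every splitting ring $k$, such as $\ov\ZZ[1/n(S)]$, the algebra $kS$ is Morita equivalent to a bound quiver algebra over $k$. Its quiver has the vertices $(X,\chi)$, and
\[\rk_k\epsilon_\psi(kZ_{X,Y})\epsilon_\chi-\rk_k\epsilon_\psi(kD_{X,Y})\epsilon_\chi\]
arrows from $(X,\chi)$ to $(Y,\psi)$.
\item Suppose that $S$ is aperiodic. Let $Q(S)$ have vertex set $\Lambda(S)$ and $|Z_{X,Y}|-|D_{X,Y}|$ arrows from $X$ to $Y$. Then $\ZZ S$ is Morita equivalent to $\ZZ Q(S)/I$ with $I$ admissible. If $S\in\pv{DA}$, then $\ZZ S\cong\ZZ Q(S)/I$.
\end{enumerate}
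By extension of scalars, a single presentation serves for all good fields in \textup{(1)}, and for all commutative rings in \textup{(2)}.
\end{Thm}
\begin{proof}
By Propositions~\ref{p:classes} and~\ref{p:unimodular}, $S$ is unimodular. Theorems~\ref{t:fourterm} and~\ref{t:free} give an exact sequence of bimodules
\[0\to N_{X,Y}\to\ZZ Z_{X,Y}\to\ZZ D_{X,Y}\to0.\]
It splits over $\ZZ$, so $N_{X,Y}$ is free abelian and the sequence stays exact after tensoring with $k$. Now apply Corollary~\ref{c:presentation}, with $k=\ZZ$ for (2).
\end{proof}

If $S\in\pv{DA}$, then $|D_{X,Y}|=1$ whenever $X$ and $Y$ are comparable. Taking $S$ to be $\mathscr R$-trivial recovers the main theorem of~\cite{Rtriv}, and taking it to be a band recovers~\cite[Theorem~A]{bandquiver}. The theorem also covers all orthodox monoids and all block groups, the latter being the members of $\pv{ER}\cap\pv{EL}$.

\section{Sharpness}

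\subsection{Two counterexamples}

Let $\mathrm{RZ}^1$ and $\mathrm{LZ}^1$ be the two-element right zero and left zero semigroups with an identity adjoined. Let $A_0^1=\{1,a,b,ab,0\}$ be the monoid with $a^2=a$, $b^2=b$ and $ba=0$.

For a finite abelian group $G$, written additively, let $T_G$ consist of an identity and elements $r_x,l_x,n_x$ for $x\in G$. Define
\[r_xr_y=r_y,\qquad l_xl_y=l_x,\qquad r_xl_y=n_{x+y},\qquad r_xn_y=n_y=n_yl_x,\]
and let all other products of nonidentity elements be $n_0$.

\begin{Thm}\label{t:torsion}
The set $T_G$ is a monoid in $\pv{DA}$, and it belongs to every pseudovariety containing $\mathrm{RZ}^1$, $\mathrm{LZ}^1$ and $A_0^1$. For $X=\{l_x\mid x\in G\}$ and $Y=\{r_x\mid x\in G\}$, we have $C_{X,Y}=N_{X,Y}\cong G$. Consequently, over a field $F$ the quiver of $FT_G$ has $\dim F\otimes G$ arrows from $X$ to $Y$. If $G\neq0$, then $\ZZ T_G$ is not Morita equivalent to a bound quiver algebra over $\ZZ$.
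\end{Thm}
\begin{proof}
The monoids $Y^1$ and $X^1$, obtained by adjoining identities, embed in powers of $\mathrm{RZ}^1$ and $\mathrm{LZ}^1$. Let $U$ be the submonoid of $A_0^1\times Y^1\times X^1$ generated by the elements $(a,r_x,1)$ and $(b,1,l_y)$. Its other nonidentity elements are the $(ab,r_x,l_y)$ and some elements with first coordinate $0$. Send these four kinds of element to $r_x$, $l_y$, $n_{x+y}$ and $n_0$, respectively. This defines a multiplicative surjection $U\to T_G$, which proves associativity and the claim about pseudovarieties. The regular $\mathscr J$-classes of $T_G$ are the rectangular bands $\{1\}$, $X$, $Y$ and $\{n_0\}$.

Take $f_X=l_0$ and $f_Y=r_0$, so that $f_YT_Gf_X=\{n_x\mid x\in G\}$. By Lemma~\ref{l:span} with $g=1$, the group $\Omega_X$ is spanned by the $n_x$ and the $l_y-l_{y'}$, while $\Omega'_Y$ is spanned by the $n_x$ and the $r_x-r_{x'}$. Hence $\Omega'_Y\Omega_X$ is spanned by $n_0$ and the elements
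\[n_{x+y}-n_{x+y'}-n_{x'+y}+n_{x'+y'}.\]
So $C_{X,Y}$ has generators $n_x$ and defining relations $n_{x+y}=n_x+n_y$, that is, $C_{X,Y}\cong G$. It equals $N_{X,Y}$ because $X$ and $Y$ are incomparable. The rest follows from Corollary~\ref{c:presentation} and Theorem~\ref{t:criterion}.
\end{proof}

For $G=\ZZ/2\ZZ$ the monoid has seven elements, and there is no smaller example in $\pv{DA}$. Indeed, by Theorem~\ref{t:main}, some local monoid $gSg$ of an example contains idempotents $e,e',h,h'$ violating (C2). In $\pv{DA}$, the product of two $\mathscr J$-comparable idempotents lies in the smaller of their $\mathscr J$-classes, and so is regular. Thus $e$ and $h$ are incomparable. It follows that $g,e,e',h,h',eh$ and the idempotent power of $eh$ are distinct.

The next example shows that the labels in Theorem~\ref{t:criterion}(2) cannot be omitted.

\begin{Prop}\label{p:nineteen}
There is an aperiodic monoid $M$ of order $19$ whose algebra has the same quiver over every field, but for which $\ZZ M$ is not Morita equivalent to a bound quiver algebra over $\ZZ$.
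\end{Prop}
\begin{proof}
For $1\leq i,j\leq3$ put $p_{ji}=1-\delta_{ji}$, $p_{j0}=\delta_{j1}$ and $p_{0i}=\delta_{1i}$. Let $M$ consist of $1$, $0$, the nine pairs $(i,j)$, and elements $x_t,y_t$ for $0\leq t\leq3$. Define
\[(i,j)(i',j')=p_{ji'}(i,j'),\qquad (i,j)x_t=p_{jt}x_i,\qquad y_t(i,j)=p_{ti}y_j,\]
and let all other products of nonidentity elements be $0$. Associativity is immediate. The regular $\mathscr J$-classes are $\{1\}$, $\{0\}$ and the set $X$ of pairs. The sandwich matrix $P=(p_{ji})_{1\leq j,i\leq3}$ of $X$ has determinant $2$, so Theorem~\ref{t:criterion} rules out an integral presentation.

Let $F$ be a field. The zero of $M$ contributes an isolated vertex, and we pass to the contracted algebra. This is $\Gamma\oplus U\oplus U'$, where $\Gamma$ is spanned by $1$ and $X$, $U$ by the $x_t$, and $U'$ by the $y_t$. The ideal $U\oplus U'$ has square zero, and $UX=0=XU'$. So the radical modulo its square is
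\[\rad\Gamma/\rad^2\Gamma\ \oplus\ U/(\rad\Gamma)U\ \oplus\ U'/U'(\rad\Gamma).\]
There are two simple $\Gamma$-modules. One is $V_1=F$, which is killed by $X$. The other is the span $V_X\subseteq F^3$ of the columns $p_1,p_2,p_3$ of $P$, with action $(i,j)v=v_jp_i$.

If $\operatorname{char}F\neq2$, then $\Gamma\cong F\times M_3(F)$ contributes no arrows. If $\operatorname{char}F=2$, then $P$ has rank two. So $FX$ has a basis $E_{ij}$ with $E_{ij}E_{i'j'}=E_{ij'}$ if $j=i'\leq2$, and with all other products zero. Then $\rad\Gamma$ is spanned by the $E_{i3}$ and $E_{3j}$, and its square by $E_{33}$. In this case $\Gamma$ contributes one arrow in each direction between $V_1$ and $V_X$.

The summand coming from $U$ contributes $\dim\Hom_\Gamma(U,V)$ arrows from $V_1$ to a simple module $V$. The module $U$ is generated by $x_0$, and $\Hom_\Gamma(U,V_1)$ is one-dimensional. The possible images of $x_0$ under a homomorphism to $V_X$ are the vectors $v\in V_X$ with $v_2=v_3=0$. A nonzero vector of this form exists exactly when $\operatorname{char}F\neq2$, since in characteristic two $V_X$ consists of the vectors with coordinate sum zero. Thus $U$ contributes a loop at $V_1$ and, if $\operatorname{char}F\neq2$, one arrow from $V_1$ to $V_X$. The contribution of $U'$ is dual. In every characteristic, therefore, the arrows are two loops at $V_1$ and one arrow in each direction between $V_1$ and $V_X$.
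\end{proof}

\subsection{Pseudovarieties}

The following lemma produces an obstruction from any monoid outside $\pv{EB}$. Its first alternative is a standard argument; see~\cite{LRS} for exclusion results of this kind. For a cyclic group $H=\langle u\rangle$, let $K_m(H)$ be the $m\times m$ Rees matrix semigroup over $H$ whose sandwich matrix has $u$ on the diagonal and $1$ elsewhere.

\begin{Lemma}\label{l:notEB}
Let $\pv V$ be a pseudovariety containing a monoid $M\notin\pv{EB}$. Then either $A_0^1\in\pv V$, or there is a nontrivial cyclic group $H$ with $K_m(H)^1\in\pv V$ for all $m\geq2$.
\end{Lemma}
\begin{proof}
Choose $e,f\in E(M)$ such that $u=ef$ is not idempotent. We may assume that $M$ is generated as a monoid by $e$ and $f$.

Suppose that $u$ lies in no subgroup. If $u\in MfeM$, then multiplying by $e$ on the left and by $f$ on the right gives $u=u^j$ with $j\geq2$, a contradiction. So the distinct elements $1,e,f,ef$ lie outside $MfeM$, and every other element lies in it. The Rees quotient by this ideal is $A_0^1$.

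Suppose that $u$ generates a group $H$, with identity $h$. Then $eh=h=hf$. The elements $a=he$ and $b=fh$ satisfy
\[ah=h=hb,\qquad ha=a,\qquad bh=b,\qquad ab=u.\]
In particular, $a\neq h\neq b$. Let $a_i\in M^m$ have $a$ in position $i$ and $h$ elsewhere, and define $b_i$ in the same way from $b$. Then $a_ib_j\in H^m$, and the product of its coordinates is $u$ if $i=j$ and $h$ otherwise.

Consider the elements $b_j\gamma a_i$ with $\gamma\in H^m$. Multiplying on both sides by $(h,\ldots,h)$ recovers $\gamma$. Multiplying by $\gamma^{-1}$ on the right or on the left then recovers $b_j$ or $a_i$. So these elements form a Rees matrix semigroup over $H^m$ with sandwich matrix $(a_ib_j)$. It is not a monoid, so it does not contain the identity of $M^m$. The product homomorphism $H^m\to H$ maps it onto $K_m(H)$. Thus $K_m(H)^1$ is a quotient of a submonoid of $M^m$.
\end{proof}

\begin{Lemma}\label{l:rees}
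Let $H$ be cyclic of order $q>1$. For some $m\geq 3$, the quiver of $FK_m(H)^1$ is not the same for all good fields $F$.
\end{Lemma}
\begin{proof}
Put $K=K_m(H)$ and let $P$ be its sandwich matrix. We count the sinks of the quiver, that is, the projective simple modules.

The one-dimensional module killed by $K$ is not projective. Otherwise there would be $w\in FK$ with $K(1-w)=0$. Then $w$ would be a right identity of $FK$, whose quotient, the algebra of the $m$-element right zero semigroup, has none.

By Theorem~\ref{t:CMP}, the other simple modules $V_\chi$ are indexed by the characters $\chi$ of $H$, and $\dim V_\chi=\rk\chi(P)$. Identify $H$ with $fK^1f$ for an idempotent $f\in K$. The projective module $FK^1\epsilon_\chi$ has endomorphism ring $F$ and maps onto $V_\chi$, so it is the projective cover. It has dimension $m$, because $K^1f$ is a free right $H$-set with $m$ orbits. Hence $V_\chi$ is projective if and only if
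\[\det\chi(P)=(\zeta-1)^{m-1}(\zeta-1+m)\neq0,\qquad\text{where}\ \zeta=\chi(u).\]
Choose a prime $p\equiv1\pmod q$, and then $m\geq3$ such that $1-m$ has multiplicative order $q$ modulo $p$. There are $q-1$ sinks over $\mathbb C$, but only $q-2$ over $\ov{\mathbb F}_p$.
\end{proof}

\begin{Thm}\label{t:pseudo}
Let $\pv V$ be a pseudovariety of semigroups or of monoids. The following are equivalent.
\begin{enumerate}
\item For every $S\in\pv V$ with $\ZZ S$ unital and every splitting ring $k$ for $S$, the algebra $kS$ is Morita equivalent to a bound quiver algebra over $k$.
\item For every monoid $M\in\pv V$, the quiver of $FM$ is the same for all good fields $F$.
\item The class of monoids in $\pv V$ is contained in $\pv{ER}$, in $\pv{EL}$ or in $\pv{EB}$.
\end{enumerate}
\end{Thm}
\begin{proof}
If (3) holds, then all local monoids of members of $\pv V$ lie in one of the three classes, and Theorem~\ref{t:main} gives (1). To deduce (2) from (1), take $k=\ov\ZZ[1/n(M)]$ and extend scalars to $F$.

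Suppose that (3) fails. In a monoid outside $\pv{ER}$, two distinct $\mathscr R$-equivalent idempotents together with the identity form a copy of $\mathrm{RZ}^1$. So $\mathrm{RZ}^1\in\pv V$, and dually $\mathrm{LZ}^1\in\pv V$. Now apply Lemma~\ref{l:notEB}. If $A_0^1\in\pv V$, then $T_{\ZZ/2\ZZ}\in\pv V$ by Theorem~\ref{t:torsion}. Its quiver has $\sum_{X,Y}\dim F\otimes N_{X,Y}$ arrows, which is more in characteristic two than in characteristic zero, and both characteristics are good. In the other case Lemma~\ref{l:rees} applies. Either way, (2) fails.
\end{proof}

Write $\pv R$ and $\pv L$ for the pseudovarieties of $\mathscr R$-trivial and $\mathscr L$-trivial monoids. Over the integers the classification takes the following form.

\begin{Cor}
Let $\pv V$ be a pseudovariety of monoids.
\begin{enumerate}
\item The ring $\ZZ M$ is Morita equivalent to a bound quiver algebra over $\ZZ$ for all $M\in\pv V$ if and only if $\pv V$ consists of aperiodic monoids and is contained in $\pv{ER}$, $\pv{EL}$ or $\pv{EB}$.
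\item The ring $\ZZ M$ is isomorphic to a bound quiver algebra over $\ZZ$ for all $M\in\pv V$ if and only if $\pv V$ is contained in $\pv R$, $\pv L$ or $\pv{DA}\cap\pv{EB}$.
\end{enumerate}
\end{Cor}
\begin{proof}
The conditions are sufficient by Theorem~\ref{t:main}. If every $\ZZ M$ is Morita equivalent to a bound quiver algebra, then Theorem~\ref{t:criterion} shows that $\pv V$ consists of aperiodic monoids and satisfies Theorem~\ref{t:pseudo}(2). This proves (1). In (2), Theorem~\ref{t:criterion} also gives $\pv V\subseteq\pv{DA}$. A finite monoid is $\mathscr R$-trivial if and only if its regular $\mathscr R$-classes are singletons. Hence $\pv{DA}\cap\pv{ER}=\pv R$, and dually $\pv{DA}\cap\pv{EL}=\pv L$, which completes the proof.
\end{proof}

\end{document}
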